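\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XL}{\XX_{\mathrm{L}}}
\newcommand{\XF}{\XX_{\mathrm{F}}}
\newcommand{\eone}{\boldsymbol{e}_{1}}
\newcommand{\etwo}{\boldsymbol{e}_{2}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Lebesgue diffraction without ergodic theory]
{Pure Lebesgue diffraction of planar algebraic shifts \\[2mm]
without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Baake and Ward showed that almost every element of Ledrappier's
  shift, and of the $(\times 2,\times 3)$-shift, has Lebesgue measure
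  as its diffraction. We give one short and self-contained proof for
  both systems. An explicit change of sign makes the terms of each
  autocorrelation sum orthogonal, and almost sure convergence then
  follows from the convergence of $\sum N^{-2}$. Neither the ergodicity
  of the systems nor an ergodic theorem is used. The same argument
  determines all higher-order correlations, and extends to the shifts
  defined by prime ideals.
\end{abstract}

\maketitle

\section{Introduction}

Kinematic diffraction sees a structure only through its autocorrelation
$\gamma$, the scattered intensity being described by the Fourier
transform $\widehat{\gamma}$; see \cite{Hof,BG11} for background. Very
different structures can therefore look alike. Two striking examples
are due to Baake and Ward \cite[Thms.~4 and 7]{BW}. Ledrappier's shift
\cite{L} and the $(\times 2,\times 3)$-shift obey rigid local rules and
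have zero entropy, yet their typical elements diffract exactly like a
planar array of fair coin tosses.

The proof in \cite{BW} is brief, but it imports two substantial facts,
namely the ergodicity of the two systems and the pointwise ergodic
theorem for $\ZZ^2$-actions. These turn the autocorrelation
coefficients into integrals, which are then evaluated by a separate
argument for each system. The later accounts \cite{BG11,BG12,BBG} refer
back to this proof, and we are not aware of a simpler one in the
literature.

Our aim is to remove both imported facts and to treat the two systems
at once. We need only the invariance of Haar measure under
multiplication, unique factorisation in $\ZZ$ and $\FF_2[t]$, and the
termwise integration of a series of non-negative functions. The whole
argument consists of the formula \eqref{eq:v} for some special
configurations and the proof of Lemma~\ref{lem:coeff}.

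The ideas that we combine are classical. The description of the two
shifts by the pairs $(t,1+t)$ and $(2,3)$ is standard in algebraic
dynamics; see \cite{Sch} or \cite[Sec.~1]{CC}. Orthogonality along an
orbit of characters underlies the usual proofs of ergodicity for group
automorphisms \cite{Hal,Sch}. Here, one orbit at a time suffices, so we
need neither the identification of the dual group nor the completeness
of the characters. Summing mean squares to obtain almost sure
convergence goes back to Weyl \cite{Weyl}, and is also the method of
Rajchman's strong law of large numbers. For Bernoulli combs, a strong
law is already mentioned in \cite[Sec.~4]{BW} as an alternative to the
ergodic theorem. Our observation is that this route is also open for
the algebraic shifts, and that the usual passage to a subsequence is
unnecessary in the plane.

\section{The two shifts}\label{sec:shifts}

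Write $\eone=(1,0)$ and $\etwo=(0,1)$, and let $\SSS^1$ be the complex
unit circle. Throughout, $\XX$ stands for either of the spaces
\begin{align*}
  \XL &= \bigl\{ w\in\{\pm1\}^{\ZZ^2} \mid
     w_x\, w_{x+\eone}\, w_{x+\etwo}=1
     \text{ for all } x\in\ZZ^2 \bigr\}, \\
  \XF &= \bigl\{ w\in(\SSS^1)^{\ZZ^2} \mid
     w_{x+\eone}=w_x^2 \text{ and } w_{x+\etwo}=w_x^3
     \text{ for all } x\in\ZZ^2 \bigr\},
\end{align*}
which are Ledrappier's shift and the $(\times 2,\times 3)$-shift. Each
is a compact group under pointwise multiplication. Almost sure
statements refer to its Haar probability measure $\mu$, which is
invariant under $w\mapsto vw$ for every $v\in\XX$.

To each shift, we attach a field $K$, two elements $a,b\in K$ and a map
$\psi\colon K\to\SSS^1$ as in Table~\ref{tab:data}. In both cases,
\[
   \psi(q+q') \,=\, \psi(q)\,\psi(q')
   \qquad\text{and}\qquad \psi(1) \,=\, -1 .
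\]
For $x=(k,\ell)\in\ZZ^2$, put $\theta^x=a^k b^{\ell}$, so that
$\theta^{x+y}=\theta^x\theta^y$. The elements $\theta^x$ are
\emph{pairwise distinct}, because $a$ and $b$ are different primes of
$\FF_2[t]$ or of $\ZZ$, respectively.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $K$ & $a$ & $b$ & $\psi(q)$ \\
\hline
$\XL$ & $\FF_2(t)$ & $t$ & $1+t$ & $(-1)^{c(q)}$ \\
\hline
$\XF$ & $\QQ$ & $2$ & $3$ & $e^{\pi i q}$ \\
\hline
\end{tabular}
\medskip
\caption{Data for the two shifts. Here, $c(q)\in\FF_2$ is the
coefficient of $t^0$ in the Laurent expansion of the rational function
$q$ at $t=0$.}
\label{tab:data}
\end{table}

Every non-zero $r\in K$ now gives an element $v\in\XX$ via
\begin{equation}\label{eq:v}
   v_x \,=\, \psi(\theta^x/r), \qquad x\in\ZZ^2 .
\end{equation}
Indeed, with $q=\theta^x/r$, the rule for $\XL$ reads
$\psi\bigl(q+tq+(1+t)q\bigr)=1$, which holds in characteristic~$2$. The
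rules for $\XF$ read $\psi(2q)=\psi(q)^2$ and $\psi(3q)=\psi(q)^3$.

\section{Autocorrelation and diffraction of lattice Dirac combs}
\label{sec:auto}

We use the definitions of \cite{BW}. A configuration $w\in\XX$ is
represented by the measure $\omega=\sum_{x\in\ZZ^2}w_x\,\delta_x$ on
$\RR^2$, its \emph{Dirac comb}. With
$\Lambda_N=\ZZ^2\cap[-N,N]^2$, set
$\omega_N=\sum_{x\in\Lambda_N}w_x\,\delta_x$ and
$\widetilde{\omega_N}=\sum_{x\in\Lambda_N}\overline{w_x}\,\delta_{-x}$.
When the vague limit
\[
   \gamma \,=\, \lim_{N\to\infty}
   \frac{\omega_N * \widetilde{\omega_N}}{(2N)^2}
\]
exists, it is called the \emph{autocorrelation} of $\omega$, and
$\widehat{\gamma}$ is the \emph{diffraction measure}.

As usual, it is enough to study the averages
\begin{equation}\label{eq:eta}
   \eta_N(z) \,=\, \frac{1}{(2N+1)^2}
   \sum_{x\in\Lambda_N}\overline{w_x}\,w_{x+z},
   \qquad z\in\ZZ^2 .
\end{equation}
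The mass of $\omega_N*\widetilde{\omega_N}$ at $z=(k,\ell)$ is the sum
in \eqref{eq:eta} without the terms for which $x+z\notin\Lambda_N$.
There are at most $(|k|+|\ell|)(2N+1)$ of these, each of modulus $1$.
Moreover, the support of a test function contains only finitely many
lattice points. So, if $\eta_N(z)\to\eta(z)$ for every $z$, then
$\gamma$ exists and equals $\sum_{z\in\ZZ^2}\eta(z)\,\delta_z$.

\section{Autocorrelation and diffraction of the two shifts}

\begin{lemma}\label{lem:coeff}
  For almost every $w\in\XX$, one has\/ $\eta_N(z)\to0$ as
  $N\to\infty$ for all non-zero $z\in\ZZ^2$.
\end{lemma}

\begin{proof}
As $\ZZ^2$ is countable, we may fix $z\ne0$. Put
$h_x(w)=\overline{w_x}\,w_{x+z}$, so that $|h_x|=1$ and
$h_x(vw)=h_x(v)\,h_x(w)$. Given $x\ne y$, let $v\in\XX$ be the
configuration \eqref{eq:v} for
\[
   r \,=\, (\theta^x-\theta^y)(\theta^z-1) \,\ne\, 0 .
\]
Then
\[
   h_x(v)\,\overline{h_y(v)} \,=\,
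   \psi\Bigl(\frac{\theta^{x+z}-\theta^x-\theta^{y+z}+\theta^y}{r}\Bigr)
   \,=\, \psi(1) \,=\, -1 .
\]
The substitution $w\mapsto vw$ thus shows that
$\int h_x\overline{h_y}\dd\mu$ equals its own negative, and hence
vanishes. Consequently, $\eta_N(z)$ is the average of $(2N+1)^2$
orthonormal functions of $w$, and
\begin{equation}\label{eq:sum}
   \int_{\XX}\,\sum_{N=1}^{\infty}|\eta_N(z)|^2\dd\mu
   \,=\, \sum_{N=1}^{\infty}\frac{1}{(2N+1)^2} \,<\, \infty .
\end{equation}
The series under the integral is therefore finite almost everywhere,
and its terms tend to $0$ wherever it is finite.
\end{proof}

Since $\eta_N(0)=1$ for all $w$ and $N$, and since
$\widehat{\delta_0}$ is Lebesgue measure $\lambda$, we have proved the
result of Baake and Ward.

\begin{theorem}\label{thm:main}
  Let\/ $\XX$ be Ledrappier's shift or the
  $(\times2,\times3)$-shift. For $\mu$-almost every $w\in\XX$, the
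  autocorrelation of the Dirac comb of $w$ exists, and
  \[
     \gamma \,=\, \delta_0 \qquad\text{and}\qquad
     \widehat{\gamma} \,=\, \lambda .
  \]
  In particular, the diffraction is purely absolutely continuous. \qed
\end{theorem}

\begin{remark}[Extension to prime ideals]
Let $d\ge1$, and let $P$ be a prime ideal of
$R_d=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$ with $u^z-1\notin P$ for all
non-zero $z\in\ZZ^d$. Writing $f=\sum_z f_z u^z$ for elements of $R_d$,
consider the compact group
\[
   \XX_P \,=\, \Bigl\{ w\in(\SSS^1)^{\ZZ^d} \Bigm|
   \prod_z w_{x+z}^{f_z}=1
   \text{ for all } x\in\ZZ^d \text{ and } f\in P \Bigr\}.
\]
Theorem~\ref{thm:main} holds for $\XX_P$ as well, with cubes in place
of squares.

To see this, let $K$ be the field of fractions of $R_d/P$, and let
$\theta^x$ be the class of $u^x$. These classes are distinct by
assumption. Choose a linear map $c$ from $K$ to its prime field with
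$c(1)=1$. Put $\psi(q)=e^{2\pi i c(q)/p}$ in characteristic $p>0$, and
$\psi(q)=e^{\pi i c(q)}$ in characteristic~$0$. The configuration
\eqref{eq:v} lies in $\XX_P$ because $\sum_z f_z\theta^{x+z}=0$ for
$f\in P$. In the proof of Lemma~\ref{lem:coeff}, the factor $-1$
becomes $\psi(1)\ne1$, which still forces orthogonality. The series in
\eqref{eq:sum} becomes $\sum_N(2N+1)^{-d}$, and this settles all
$d\ge2$. For $d=1$, sum over $N=M^2$ only, and use
$|\eta_N(z)|\le|\eta_{M^2}(z)|+2/M$ for $M^2\le N<(M+1)^2$. The
reduction of Section~\ref{sec:auto} applies in every dimension, with
$O(N^{d-1})$ boundary terms.

This proves the extension indicated in \cite[Rem.~1]{BW}, without the
assumption that $P$ contains a rational prime. The ideals $P=2R_d$ and
$P=\{0\}$ give fair coin tossing and the uniform Bernoulli shift over
$\SSS^1$, so one calculation covers the random and the algebraic
systems alike.
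\end{remark}

\section{Correlation functions}

Let us return to $\XL$ and $\XF$. For $z_1,\dots,z_n\in\ZZ^2$ and
$m_1,\dots,m_n\in\ZZ$, the generalised correlation of $w$ in the sense
of \cite{BW} is
\[
   \bigl\langle (z_1,m_1),\dots,(z_n,m_n) \bigr\rangle
   \,=\, \lim_{N\to\infty}\frac{1}{(2N+1)^2}
   \sum_{x\in\Lambda_N} h_x(w),
   \quad\text{where now}\quad
   h_x(w)=\prod_{j=1}^{n}w_{x+z_j}^{m_j} .
\]
The part played by $\theta^z-1$ above is taken over by
$s=\sum_{j=1}^{n}m_j\,\theta^{z_j}\in K$.

\begin{theorem}\label{thm:corr}
  For almost every $w\in\XX$, all generalised correlations exist, and
  \[
     \bigl\langle (z_1,m_1),\dots,(z_n,m_n) \bigr\rangle \,=\,
     \begin{cases} 1, & \text{if } s=0, \\
                   0, & \text{if } s\ne0. \end{cases}
  \]
\end{theorem}

\begin{proof}
There are countably many correlations, so we may consider one at a
time. The configuration \eqref{eq:v} satisfies
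$h_x(v)=\psi(\theta^x s/r)$. If $s\ne0$ and $x\ne y$, the choice
$r=(\theta^x-\theta^y)\,s$ gives $h_x(v)\,\overline{h_y(v)}=-1$. As in
Lemma~\ref{lem:coeff}, the $h_x$ are then orthonormal, and their
averages tend to $0$ almost surely by the calculation in
\eqref{eq:sum}.

If $s=0$, we show that each $h_x$ is identically $1$. Pick $y\in\ZZ^2$
such that all vectors $z_j-y=(k_j,\ell_j)$ have non-negative
coordinates, and note that
$\sum_j m_j a^{k_j}b^{\ell_j}=\theta^{-y}s=0$. On $\XF$, the defining
rules express $h_x(w)$ as the power of $w_{x+y}$ with exponent
$\sum_j m_j2^{k_j}3^{\ell_j}=0$. On $\XL$, the rule
$w_{x+\etwo}=w_x\,w_{x+\eone}$ and induction on $\ell$ give
\[
   w_{x+(k,\ell)} \,=\, \prod_{i\ge0} w_{x+i\eone}^{c_i},
   \qquad\text{where}\quad
   t^k(1+t)^{\ell}=\sum_{i\ge0}c_i\,t^i \,\text{ in } \FF_2[t],
\]
for all $x\in\ZZ^2$ and $k,\ell\ge0$. Hence $h_x(w)$ is a product of
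powers of the signs $w_{x+y+i\eone}$, whose exponents modulo $2$ are
the coefficients of $\sum_j m_j t^{k_j}(1+t)^{\ell_j}=0$.
\end{proof}

\begin{remark}
For $\XF$, this is \cite[Thm.~8]{BW}. In particular, the ordinary
correlations, where all $m_j=1$, vanish because $s>0$. For $\XL$, the
identity $1+t^{2^k}+(1+t)^{2^k}=0$ recovers Ledrappier's three-point
correlation between the sites $0$, $2^k\eone$ and $2^k\etwo$, which
distinguishes his system from coin tossing.
\end{remark}

\section{Further remarks}

The estimate \eqref{eq:sum} uses nothing about the sets $\Lambda_N$
except their sizes. Lemma~\ref{lem:coeff} and Theorem~\ref{thm:corr}
therefore hold for averages over any fixed sequence of non-empty finite
sets $F_N\subset\ZZ^2$ with $\sum_N 1/|F_N|<\infty$, whatever their
shapes and positions. In particular, Theorem~\ref{thm:main} remains
true when the $N$th square is centred at an arbitrarily prescribed
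lattice point. For Bernoulli measures, related results along F{\o}lner
sequences can be found in \cite{BDM}, together with a discussion of how
the pointwise ergodic theorem can fail for moving windows.

The exceptional null set cannot be dispensed with, since the constant
configuration $w\equiv1$ lies in both shifts and has autocorrelation
$\sum_{z\in\ZZ^2}\delta_z$. Also, the change of sign is specific to
Haar measure, so the argument gives no information on the diffraction
for other shift-invariant measures.

\end{document}
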